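\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\PP{\mathbf{P}}
\def\B{\mathcal{B}}
\def\Sg{\Sigma}
\def\ga{\gamma}
\def\lm{\lambda}
\def\om{\omega}
\def\var{\varepsilon}
\def\ind{\operatorname{ind}}
\def\diag{\operatorname{diag}}
\def\Hs{\mathcal{H}_b^{s,c}(2n)}
\def\Jb{\tilde{\mathcal{J}}_b(\Sigma)}
\def\hb{\hfill\rule{0.14cm}{0.18cm}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\title{A short proof of the Seifert conjecture in the even convex case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of C.~Liu and
D.~Zhang: a compact convex $C^2$ hypersurface in $\R^{2n}$ with non-vanishing
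Gaussian curvature, invariant under both $-I_{2n}$ and $N=\diag(-I_n,I_n)$,
carries at least $n$ geometrically distinct brake orbits. No nondegeneracy is
assumed. The index inequality at the center of their proof is obtained by
restricting one family of Hermitian forms to two subspaces. Maslov-type indices,
splitting numbers, symplectic normal forms and Floer homology are not used.
\end{abstract}

\noindent{\bf Key words:} Brake orbit, Seifert conjecture, Dual action,
Morse index, Bott formula

\section{Introduction}

On $\R^{2n}=\R^n\times\R^n$ consider
\[
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},\qquad
N=\begin{pmatrix}-I_n&0\\ 0&I_n\end{pmatrix},\qquad
L_0=\ker(N-I)=\{0\}\times\R^n .
\]
Then $NJ=-JN$ and $JL_0=L_0^\perp$. Let $\Sg$ be the $C^2$ boundary of a compact
convex body, with outward unit normal $N_\Sg$. A {\it brake orbit} on $\Sg$ is a
periodic solution $x:\R\to\Sg$ of
\begin{equation}\label{brake}
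\dot x(t)=JN_\Sg(x(t)),\qquad x(-t)=Nx(t).
\end{equation}
Brake orbits with different images are {\it geometrically distinct}, and $\Jb$
stands for the set of these images.

\head{Definition 1.1.} {\it $\Hs$ is the class of those $\Sg$ as above whose
Gaussian curvature vanishes nowhere and which satisfy $N\Sg=\Sg=-\Sg$.}

\medskip
Our purpose is to give a simpler proof of the main theorem of \cite{LZ}.

\head{Theorem 1.1.} (Liu and Zhang) {\it If $\Sg\in\Hs$, then
${}^{\#}\Jb\ge n$.}

\subsection{Seifert conjecture}

In 1948, H.~Seifert \cite{Se} considered Hamiltonians
$\frac12A(q)p\cdot p+V(q)$, with $A(q)$ positive definite, at a regular energy $h$
for which $\{V\le h\}$ is homeomorphic to a closed $n$-ball. He found one brake
orbit in the analytic case and conjectured that there are $n$. If such a
Hamiltonian is even and has positive definite Hessian away from the origin, its
energy hypersurface lies in $\Hs$, so Theorem 1.1 confirms the conjecture for it.
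Uncoupled harmonic oscillators with irrational frequency ratios show that the
number $n$ is sharp.

\subsection{Some related results}

For reversible star-shaped hypersurfaces, P.~Rabinowitz \cite{Ra} obtained one
brake orbit in 1987, and A.~Szulkin \cite{Sz} obtained $n$ under a pinching
condition in 1989. For $\Sg\in\Hs$ and $n\ge2$, the lower bound $2$ was proved by
Y.~Long, D.~Zhang and C.~Zhu \cite{LZZ} in 2006. C.~Liu and D.~Zhang raised it to
$[\frac n2]+1$ in \cite{LZit}, to $[\frac{n+1}2]+1$ in \cite{ZL}, and finally to
$n$ in \cite{LZ}; see also the survey \cite{LLZs}. Their proof of Theorem 1.1
rests on the iteration theory of \cite{LoZ,LZit} and on a case analysis of normal
forms of degenerate symplectic matrices.

Other methods came later. R.~Giamb\`o, F.~Giannoni and P.~Piccione \cite{GGP}
treat Seifert's natural Hamiltonians through orthogonal geodesic chords. J.~Kim,
S.~Kim and M.~Kwon \cite{KKK} treat nondegenerate Reeb flows through equivariant
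wrapped Floer homology. Very recently R.~Gao and X.~Li \cite{GL1} extended the
bound $n$ to smooth, centrally symmetric, real dynamically convex hypersurfaces,
and in \cite{GL2} they obtained results without central symmetry. The argument of
\cite{GL1} gives more information than ours. It combines the common index jump
theorem with filtered and local wrapped Floer homology and a Smith inequality.

\subsection{The key inequality and the origin of the arguments}

Let $\B_\tau$ be the set of continuous $\tau$-periodic paths $B$ of positive
definite symmetric $2n\times2n$ matrices with $B(-t)=NB(t)N$. In Section 2 we
attach to the system $\dot y=JB(t)y$ three Morse indices. The numbers $i(B,T)$ and
$i^*(B,T)$ are the index and the index plus nullity for the boundary condition
$y(0),y(T)\in L_0$. The step function $j_B(\theta)$, $0<\theta<1$, is the index
for the condition $y(\tau)=e^{\sqrt{-1}\pi\theta}y(0)$. The proof turns on the
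following inequalities.

\head{Theorem 1.2.} {\it Every $B\in\B_\tau$ satisfies
\begin{equation}\label{key}
j_B(0+)\ge n,\qquad j_B(1-)\ge i^*(B,\tau).
\end{equation}}

\head{Remark 1.1.} In the notation of \cite{LZ} one has
$j_B(0+)+j_B(1-)=i_{L_0}+i_{L_1}+n+S^+_{P^2}(1)$ and
$i^*(B,\tau)=i_{L_0}+\nu_{L_0}$. So the sum of the two inequalities (\ref{key}) is
the estimate $i_{L_1}+S^+_{P^2}(1)-\nu_{L_0}\ge0$ of \cite[Theorem 1.3]{LZ} for
positive definite systems, the only case that Theorem 1.1 needs. Sections 3 and 4
of \cite{LZ} are devoted to that estimate. Our main observation is that it splits
as in (\ref{key}), and that each half takes a few lines. The translation in this
remark is not used below.

\medskip
The overall plan is that of \cite{LZit,LZ}. It goes back to the common index jump
method of Long and Zhu \cite{LoZ} and its symmetric version \cite{LLZ}. The forms
in Section 2 and the first inequality in (\ref{key}) come from Ekeland's index
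theory \cite{Ek}. The second inequality is the analogue, for the dual action, of
the classical comparison between the twisted and the fixed endpoint index of a
closed geodesic \cite{BTZ}; general comparisons of boundary conditions are given by
the H\"ormander index, see \cite{ZWZ}. Lemma 2.2 is a case of the formulas of
\cite{LZit}, which are modelled on Bott's \cite{Bo}. Theorem 4.1 is a form of the
Ekeland--Hofer theorem \cite{EH}, carried over to brake orbits in \cite{LZZ,LZit};
for index bounds by Morse approximation compare \cite{Vi}.

All of these are proved below in the form we need. Besides basic analysis and
Legendre duality, we use only three textbook facts. Cohomology has $\Z_2$
coefficients throughout.

\begin{itemize}
\item[(F1)] (Dirichlet) Given finitely many real numbers $\beta$ and $\var>0$,
there are arbitrarily large $R\in\N$ such that every $R\beta$ is within $\var$ of
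an integer.
\item[(F2)] (\cite{Mi}) On a closed manifold, every $C^2$ function is a $C^2$
limit of smooth Morse functions. For a Morse function $g$, $c\in\R$ and small
$\var>0$, the dimension of $H^l(\{g<c+\var\},\{g<c-\var\})$ is the number of
critical points of index $l$ on the level $c$.
\item[(F3)] (\cite{Ha}) The generator $w$ of $H^1(\R P^D)$ satisfies $w^D\ne0$.
If two cohomology classes vanish on open sets $O$ and $O'$ respectively, their
cup product vanishes on $O\cup O'$.
\end{itemize}

We write $\N$ for the positive integers, $\langle\cdot,\cdot\rangle$ for the
Euclidean or Hermitian product (linear in the first variable), and
$(\cdot,\cdot)$, $\|\cdot\|$ for the $L^2$ product and norm. For a quadratic or
Hermitian form $Q$, $\ind Q$ and $\ind^*Q$ are the maximal dimensions of subspaces
on which $Q$ is negative definite and negative semidefinite respectively.
Dimensions are complex in the Hermitian case.

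\section{Index theories for positive definite linear systems}

For $u\in L^2([0,T],\C^{2n})$ put
\[
Ku(t)=J\int_0^tu(s)\,ds,\qquad Su=\int_0^Tu(s)\,ds .
\]
The operator $K$ is compact, and integration by parts gives
\begin{equation}\label{parts}
(Ku,v)-(u,Kv)=\langle JSu,Sv\rangle .
\end{equation}
Regard $L_0$ as a space of constant functions, and let $E_T$ be its orthogonal
complement in $L^2([0,T],\R^{2n})$. Thus $u\in E_T$ means $Su\in L_0^\perp$, or
equivalently $Ku(T)=JSu\in L_0$. Hence
\begin{equation}\label{lag}
\langle JSu,Sv\rangle=0\qquad\text{for }u,v\in E_T\otimes\C,
\end{equation}
and the form $(Ku,v)$ is symmetric on $E_T$.

For $0<\theta<1$ and $\om=e^{\sqrt{-1}\pi\theta}$ define on
$L^2([0,\tau],\C^{2n})$ the compact operator
\begin{equation}\label{Kth}
K_\theta u=Ku+\frac{1}{\om-1}JSu,\qquad\text{where}\quad
\frac1{\om-1}=-\frac12-\frac{\sqrt{-1}}2\cot\frac{\pi\theta}2 .
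\end{equation}
The function $y=K_\theta u$ is the unique solution of $\dot y=Ju$,
$y(\tau)=\om y(0)$. Since $1/(\om-1)$ has real part $-\frac12$, (\ref{parts})
shows that $K_\theta$ is self-adjoint.

\head{Definition 2.1.} {\it For $B\in\B_\tau$, $T>0$ and $0<\theta<1$ let
\begin{align*}
Q_T(u)&=(B^{-1}u,u)-(Ku,u), & &u\in E_T,\\
Q^\theta(u)&=(B^{-1}u,u)-(K_\theta u,u), & &u\in L^2([0,\tau],\C^{2n}),
\end{align*}
and set
\[
i(B,T)=\ind Q_T,\quad i^*(B,T)=\ind^*Q_T,\quad
j_B(\theta)=\ind Q^\theta,\quad j_B^*(\theta)=\ind^*Q^\theta .
\]}

For $T<T'$, extension by zero embeds $E_T$ in $E_{T'}$, and $Q_{T'}$ restricts to
$Q_T$. Therefore
\begin{equation}\label{mono}
i(B,T)\ \text{and}\ i^*(B,T)\ \text{are nondecreasing in }T.
\end{equation}
For $\lm>0$ let $\ga_\lm$ be the fundamental solution of $\dot y=\lm JB(t)y$ with
$\ga_\lm(0)=I$, and put
\[
P_\lm=\ga_\lm(\tau),\qquad
\nu_\lm(T)=\dim\{\xi\in L_0\mid\ga_\lm(T)\xi\in L_0\}.
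\]

\head{Lemma 2.1.} {\it The four indices are finite, and
\[
i(B,T)=\sum_{0<\lm<1}\nu_\lm(T),\qquad
j_B(\theta)=\sum_{0<\lm<1}\dim_\C\ker(P_\lm-e^{\sqrt{-1}\pi\theta}).
\]
The same sums over $0<\lm\le1$ give $i^*(B,T)$ and $j^*_B(\theta)$.}

\head{Proof.} Diagonalize the compact form $(Ku,u)$, or $(K_\theta u,u)$, with
respect to the equivalent inner product $(B^{-1}u,v)$. Then $\ind$ counts the
eigenvalues $1/\lm>1$, and $\ind^*$ counts the eigenvalues $1/\lm\ge1$. Put
$y=B^{-1}u$. In the first case the eigenvalue problem reads $u\in E_T$,
$y-\lm Ku\in L_0$. It is equivalent to $\dot y=\lm JBy$ with $y(0),y(T)\in L_0$.
In the second case it reads $y=\lm K_\theta u$, which is equivalent to
$\dot y=\lm JBy$ with $y(\tau)=\om y(0)$.\hb

Let $0=\theta_0<\theta_1<\dots<\theta_r=1$ consist of $0$, $1$ and all
$\theta\in(0,1)$ for which $e^{\sqrt{-1}\pi\theta}$ is an eigenvalue of $P_1$.
Between these points the self-adjoint Fredholm operator $B^{-1}-K_\theta$ is
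injective, hence invertible, and it is norm continuous in $\theta$. So there are
integers $j_1,\dots,j_r\ge0$ with
\begin{equation}\label{step}
j_B(\theta)=j_B^*(\theta)=j_s\qquad\text{for }\theta_{s-1}<\theta<\theta_s .
\end{equation}

\head{Remark 2.1.} The shifted path $B(\cdot+\tau/2)$ also lies in $\B_\tau$. The
shift replaces each $P_\lm$ by a conjugate matrix. By Lemma 2.1 it therefore
changes neither the $\theta_s$ nor the $j_s$.

\head{Lemma 2.2.} {\it For $B\in\B_\tau$, with $l$ running through integers,
\begin{align}
i(B,\kappa\tau)&\ge\sum_{0<l<\kappa}j_B(l/\kappa)
   &&\text{if }2\kappa\in\N,\label{bott1}\\
i^*(B,\kappa\tau)&=i^*(B,\tau)+\sum_{0<l<\kappa}j^*_B(l/\kappa)
   &&\text{if }\kappa\in\N.\label{bott2}
\end{align}}

\head{Proof.} Fix $\lm$ and write $\ga=\ga_\lm$, $P=P_\lm$. The symmetries of $B$
give $\ga(-t)=N\ga(t)N$ and $\ga(t+\tau)=\ga(t)P$, whence $NPN=P^{-1}$. For
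$\xi\in L_0$ and $2\kappa\in\N$,
\[
N\ga(\kappa\tau)\xi=\ga(-\kappa\tau)\xi=\ga(\kappa\tau)P^{-2\kappa}\xi .
\]
So $\ga(\kappa\tau)\xi\in L_0$ exactly when $P^{2\kappa}\xi=\xi$. Thus
$\nu_\lm(\kappa\tau)$ is the dimension of the $N$-fixed part of
\[
\ker(P^{2\kappa}-I)=\bigoplus_{z^{2\kappa}=1}\ker(P-z)\subset\C^{2n}.
\]
The involution $N$ exchanges $\ker(P-z)$ and $\ker(P-\bar z)$. Hence each pair
$\{z,\bar z\}$ with $z=e^{\sqrt{-1}\pi l/\kappa}$, $0<l<\kappa$, contributes
$\dim_\C\ker(P-z)$. The real roots contribute a nonnegative amount. If
$\kappa\in\N$ they are $\pm1$, and this amount is $\nu_\lm(\tau)$ by the case
$\kappa=1$. Now sum over $\lm$ and apply Lemma 2.1.\hb

\section{The key inequality and the common index jump}

\noindent{\bf Proof of Theorem 1.2.} The constant functions $\xi\in\C^{2n}$ with
$J\xi=\sqrt{-1}\,\xi$ form a space of dimension $n$. On it, (\ref{Kth}) gives
\[
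(K_\theta\xi,\xi)=\sqrt{-1}\,\tau^2\Big(\frac12+\frac1{\om-1}\Big)|\xi|^2
=\frac{\tau^2}2\cot\frac{\pi\theta}2\,|\xi|^2 .
\]
So $Q^\theta$ is negative definite on this space for small $\theta$, and
$j_B(0+)\ge n$.

By (\ref{lag}), the second term of $K_\theta$ contributes nothing to $Q^\theta$ on
$E_\tau\otimes\C$. The restriction of $Q^\theta$ to that subspace is therefore the
Hermitian extension of $Q_\tau$. Hence $j_B^*(\theta)\ge i^*(B,\tau)$ for every
$\theta$, and (\ref{step}) gives $j_B(1-)\ge i^*(B,\tau)$.\hb

\head{Theorem 3.1.} {\it For any finite family $B_a\in\B_{\tau_a}$ there are
integers $R\ge n$ and $k_a\ge2$ such that, both for $B=B_a$ and for
$B=B_a(\cdot+\tau_a/2)$,
\begin{equation}\label{jump}
i\big(B,(k_a+\tfrac12)\tau_a\big)\ge R,\qquad
i^*\big(B,(k_a-1)\tau_a\big)\le R-n .
\end{equation}}

\head{Proof.} We suppress $a$. The choices below depend only on the numbers
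$\theta_s$ and $j_s$, so by Remark 2.1 they serve both paths. Theorem 1.2 says
that $j_1\ge n$ and $j_r\ge i^*(B,\tau)$. In particular
\[
\Delta=\sum_{s=1}^rj_s(\theta_s-\theta_{s-1})>0 .
\]
Fix a small $\var>0$. By (F1) there is a large $R\ge n$, common to the whole
family, and there are integers $b_s$ with $|R\theta_s/\Delta-b_s|<\var$ for
$0\le s\le r$. Here $b_0=0$. Put $k=b_r$, which is at least $2$ because $R$ is
large. Then $|k\theta_s-b_s|<2\var$. If $\var$ is small enough, it follows that
\begin{equation}\label{sumR}
\sum_{s=1}^rj_s(b_s-b_{s-1})=R,
\end{equation}
since the two sides are integers at distance at most $2\var\sum j_s$, and that
\[
b_s-1<(k-1)\theta_s<b_s<(k+\tfrac12)\theta_s<b_s+1\qquad\text{for }0<s<r .
\]
Thus none of the points $l/(k+\frac12)$ and $l/(k-1)$, $l\in\N$, is among
$\theta_1,\dots,\theta_{r-1}$, and we can count them.

For $0\le s\le r$, exactly $b_s$ of the points $l/(k+\frac12)$ are smaller than
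$\theta_s$. By (\ref{step}), (\ref{bott1}) and (\ref{sumR}) we get
$i(B,(k+\frac12)\tau)\ge R$.

The number of points $l/(k-1)$ smaller than $\theta_s$ is $b_0$ for $s=0$, is
$b_s-1$ for $0<s<r$, and is $b_r-2$ for $s=r$. By (\ref{step}), (\ref{bott2}) and
(\ref{sumR}) we get, also when $r=1$,
\[
i^*(B,(k-1)\tau)=i^*(B,\tau)+R-j_1-j_r\le R-n .
\]
This proves (\ref{jump}).\hb

\section{Chords of prescribed index}

Fix $\Sg\in\Hs$. Let $H$ be positively homogeneous of degree two and equal to $1$
on $\Sg$. It is even, $N$-invariant, $C^1$ on $\R^{2n}$, and $C^2$ away from $0$,
where $H''$ is positive definite by the curvature assumption. After a change of
time, (\ref{brake}) becomes
\[
\dot x=JH'(x),\qquad H(x)=1,\qquad x(-t)=Nx(t),
\]
and we use this parametrization from now on.

A {\it chord} $(T,x)$ consists of $T>0$ and a solution $x:\R\to\Sg$ of
$\dot x=JH'(x)$ with $x(0),x(T)\in L_0$. By uniqueness, any solution starting in
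$L_0$ satisfies $x(-t)=Nx(t)$. For such a solution
\begin{equation}\label{period}
x(T)\in L_0\iff x(-T)=x(T)\iff 2T\text{ is a period of }x .
\end{equation}
So in a chord, $x$ is a brake orbit, and $T\in\frac\sigma2\N$, where $\sigma$ is
its minimal period. Moreover $x(\R)$ meets $L_0$ in exactly two points, $x(0)$ and
$x(\sigma/2)$. The path $B_x(t)=H''(x(t))$ belongs to $\B_\sigma$.

\head{Theorem 4.1.} {\it If $\Jb$ is finite, there are chords $(T_m,x_m)$,
$m\in\N$, with $T_1<T_2<\cdots$ and
\begin{equation}\label{index}
i(B_{x_m},T_m)<m\le i^*(B_{x_m},T_m).
\end{equation}}

We prove this by Morse theory on finite dimensional projective spaces, applied to
Clarke's dual action (see \cite{Ek}) written as a quotient. Let $G$ be the Legendre
transform of $H$. It is even, homogeneous of degree two and $C^2$ away from $0$,
with $G'=(H')^{-1}$ and $G''(H'(x))=H''(x)^{-1}$. With the convention $G''(0)=I$,
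there is $\alpha>0$ such that $\alpha I\le G''\le\alpha^{-1}I$. So $G'$ is
Lipschitz, and
\begin{equation}\label{convex}
\langle G'(\xi)-G'(\zeta),\xi-\zeta\rangle\ge\alpha|\xi-\zeta|^2 .
\end{equation}

Put $E=E_1$. For $u\in E$ let $A_u$ be multiplication by $G''(u(t))$. By Euler's
identity $A_uu=G'(u)$. Define
\[
\Phi(u)=2\int_0^1G(u)\,dt=(A_uu,u),\qquad
f(u)=-\frac{(Ku,u)}{\Phi(u)}\quad(u\neq0),
\]
\[
Z_T=\{u\in E\mid \|u\|=1,\ G'(u)-TKu\in L_0\}\quad(T>0).
\]
The function $f$ is bounded, even and homogeneous of degree zero.

\head{Lemma 4.1.} {\it Each $u\in Z_T$ vanishes nowhere and determines a chord
$(T,x)$ such that the form $Q(h)=(A_uh,h)-T(Kh,h)$ on $E$ has
$\ind Q=i(B_x,T)$ and $\ind^*Q=i^*(B_x,T)$. If $\Jb$ is finite, so is $Z_T$.}

\head{Proof.} The function $y=G'(u)$ solves $\dot y=TJu=TJH'(y)$ with
$y(0),y(1)\in L_0$, and $H(y)$ is a positive constant. So
$x(t)=y(t/T)/\sqrt{H(y)}$, continued to all $t\in\R$, defines a chord $(T,x)$, and
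$u$ is a positive multiple of $H'(x(T\,\cdot))$. Hence $G''(u(t))=B_x(Tt)^{-1}$,
and $Q_T(h(\cdot/T))=TQ(h)$ for $B=B_x$. Finally, for fixed $T$ the unit vector
$u$ is determined by $x(0)$, and each brake orbit has only two points in
$L_0$.\hb

The functions $e^{\pi ltJ}\xi$ with $l\in\Z$, $\xi\in L_0$ span a dense subspace of
$L^2([0,1],\R^{2n})$, since they give the sine series in the first $n$ components
and the cosine series in the last $n$. Different values of $l$ give orthogonal
functions. Let $F_d\subset E$ be spanned by those with $0<|l|\le d$. Then
$\bigcup F_d$ is dense in $E$. For $u=e^{\pi ltJ}\xi$ with $l\ne0$ we have
$Ku=(u-\xi)/\pi l$, so
\begin{equation}\label{eigen}
(Ku,v)=\frac1{\pi l}(u,v)\qquad\text{for all }v\in E .
\end{equation}
A nonzero element of $F_d$ has finitely many zeros. By dominated convergence,
$\Phi$ is therefore $C^2$ on $F_d\setminus\{0\}$, with $\Phi'(u)h=2(A_uu,h)$ and
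$\Phi''(u)(h,h)=2(A_uh,h)$. Differentiating $\Phi f=-(Ku,u)$ there gives, for
$h\in F_d$,
\begin{align}
\tfrac12\Phi(u)f'(u)h&=-f(u)(G'(u),h)-(Ku,h),\label{d1}\\
\tfrac12\Phi(u)f''(u)(h,h)&=-f(u)(A_uh,h)-(Kh,h)-2(G'(u),h)\,f'(u)h.\label{d2}
\end{align}

Let $\PP_d$ be the projective space of $F_d$, with the metric induced from the unit
sphere. We identify functions on $\PP_d$ with even functions on
$F_d\setminus\{0\}$ that are homogeneous of degree zero. By (F2), choose a smooth
Morse function $f_d$ on $\PP_d$ such that $f_d-f$ and its first two derivatives
have norm at most $1/d$ on the unit sphere of $F_d$. Below, $d$ may tend to
infinity along a subsequence.

\head{Lemma 4.2.} {\it Let $u_d\in F_d$ be unit vectors with
$f_d(u_d)\to-1/T<0$ and $\|\nabla f_d(u_d)\|\to0$. Then a subsequence converges in
$E$ to a point of $Z_T$.}

\head{Proof.} By (\ref{d1}), $(G'(u_d)-TKu_d,h_d)\to0$ for every bounded sequence
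$h_d\in F_d$. We may assume that $u_d\to u$ weakly, so that $Ku_d\to Ku$ in norm.
Let $\Pi_d$ be the orthogonal projection onto $F_d$. The choice $h_d=u_d-\Pi_du$
gives $(G'(u_d),u_d-u)\to0$. By (\ref{convex}),
\[
\alpha\|u_d-u\|^2\le(G'(u_d)-G'(u),u_d-u)\to0 .
\]
The choice $h_d=\Pi_dh$ with $h\in E$ now shows that $G'(u)-TKu$ is orthogonal to
$E$. So $u\in Z_T$.\hb

\head{Proof of Theorem 4.1.} There are three steps.

\head{Step 1.} {\it Construction of the chords.} Let $w$ generate $H^1(\PP_d)$.
For $1\le m\le d$ put
\[
c_m^d=\inf\{c\in\R\mid w^{m-1}\ne0\text{ on }\{f_d<c\}\}.
\]
These numbers are bounded and nondecreasing in $m$. By (\ref{eigen}), $F_m$
contains an $m$-dimensional subspace on which $f\le-\delta_m$ for some
$\delta_m>0$. The class $w^{m-1}$ is nonzero on its projective space, so
$c_m^d\le-\delta_m+1/d$. Along a diagonal subsequence we may thus assume that
\[
c_m^d\to-1/T_m\quad\text{for every }m,\qquad 0<T_1\le T_2\le\cdots .
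\]
The class $w^{m-1}$ is nonzero on $\{f_d<c_m^d+\var\}$ and zero on
$\{f_d<c_m^d-\var\}$, so this pair has nonzero cohomology in degree $m-1$. By (F2),
$f_d$ has a critical point of index $m-1$ on the level $c_m^d$. Represent it by a
unit vector $u_d$. By Lemma 4.2 we may assume that $u_d\to u\in Z_{T_m}$, in $E$
and almost everywhere. Let $(T_m,x_m)$ and $Q$ be the chord and the form that
Lemma 4.1 attaches to $u$.

\head{Step 2.} {\it Proof of (\ref{index}).} Write $T=T_m$. As a form on $F_d$, the
Hessian $f_d''(u_d)$ has kernel $\R u_d$, so its $\ind$ is $m-1$ and its $\ind^*$
is $m$. By (\ref{d2}) there are $\var_d\to0$ with
\begin{equation}\label{hess}
\Big|(A_{u_d}h,h)-T(Kh,h)-\tfrac T2\Phi(u_d)f_d''(u_d)(h,h)\Big|
\le\var_d\|h\|^2,\qquad h\in F_d .
\end{equation}
Since $u$ vanishes nowhere, dominated convergence gives $A_{u_d}h\to A_uh$ in $L^2$
for every $h\in E$.

Suppose $\ind Q\ge m$. By density, $Q$ is negative definite on an $m$-dimensional
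subspace of some $F_{d_0}$. By (\ref{hess}), so is $f_d''(u_d)$ for large $d$, a
contradiction.

Suppose $\ind^*Q<m$. Diagonalizing as in Lemma 2.1, we find a closed subspace $E^+$
of codimension less than $m$ on which $Q$ is positive definite. There are then unit
vectors $h_d\in E^+\cap F_d$ with $f_d''(u_d)(h_d,h_d)\le0$. We may assume that
$h_d\to h\in E^+$ weakly. By (\ref{hess}),
\[
\alpha\le(A_{u_d}h_d,h_d)\le T(Kh_d,h_d)+\var_d\longrightarrow T(Kh,h),
\]
so $h\ne0$. On the other hand, positivity of $A_{u_d}$ gives
\[
(A_{u_d}h_d,h_d)\ge2(A_{u_d}h,h_d)-(A_{u_d}h,h)\longrightarrow(A_uh,h).
\]
Hence $Q(h)\le0$, again a contradiction. Now (\ref{index}) follows from Lemma 4.1.

\head{Step 3.} {\it $T_m<T_{m+1}$.} This is the Lusternik--Schnirelmann argument.
Suppose $T_m=T_{m+1}=T$. As $Z_T$ is finite, some $e\in E$ is orthogonal to none of
its elements. Let $\eta_s$ be the negative gradient flow of $f_d$, on $\PP_d$ or on
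the unit sphere, and put
\[
O=\{[v]\in\PP_d\mid(e,v)\ne0\},\qquad O'=\eta_1^{-1}\{f_d<c_m^d-1/d\}.
\]
The set $O$ is an affine space or empty, so $w$ vanishes on it. Since $\eta_1$ is
homotopic to the identity, $w^{m-1}$ vanishes on $O'$. By (F3), $w^m$ vanishes on
$O\cup O'$, which therefore cannot contain $\{f_d<c^d_{m+1}+1/d\}$. So there is a
unit vector $v_d\in F_d$ with
\[
(e,v_d)=0,\qquad c_m^d-1/d\le f_d(\eta_1v_d)\le f_d(v_d)<c_{m+1}^d+1/d .
\]
Consequently
\[
\int_0^1\|\nabla f_d(\eta_sv_d)\|^2\,ds\le c_{m+1}^d-c_m^d+2/d\longrightarrow0 .
\]
Thus the lengths of these flow segments tend to zero, and they contain points
$v'_d$ with $\|\nabla f_d(v'_d)\|\to0$. We have $f_d(v'_d)\to-1/T$ and
$(e,v'_d)\to0$. Lemma 4.2 yields a point of $Z_T$ orthogonal to $e$, contrary to
the choice of $e$.\hb

\section{Proof of Theorem 1.1}

We may assume that $\Jb$ is finite. The map $x\mapsto-x$ acts on it as an
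involution, with $p$ fixed elements and $q$ exchanged pairs, say. So
${}^\#\Jb=p+2q$. Choose brake orbits $z_1,\dots,z_p$ representing the fixed
elements, and $z_{p+1},\dots,z_{p+q}$ representing one member of each pair. Let
$\sigma_a$ be the minimal period of $z_a$, and put
\[
B_a=B_{z_a},\qquad
\tau_a=\begin{cases}\sigma_a/2,&a\le p,\\ \sigma_a,&a>p.\end{cases}
\]
For $a\le p$, the point $-z_a(0)$ lies in $z_a(\R)\cap L_0$ and differs from
$z_a(0)$, so it is $z_a(\sigma_a/2)$. Then $z_a(t+\tau_a)=-z_a(t)$ for all $t$.
Since $H''$ is even, it follows that $B_a\in\B_{\tau_a}$ for every $a$.

Take $R$ and $k_a$ from Theorem 3.1. Consider the $n$ chords $(T_m,x_m)$ of
Theorem 4.1 with $R-n<m\le R$. By (\ref{index}),
\begin{equation}\label{window}
i(B_{x_m},T_m)<R,\qquad i^*(B_{x_m},T_m)>R-n .
\end{equation}
By (\ref{period}), for each such $m$ there is an $a$ such that $x_m$ is one of
$\pm z_a$, $\pm z_a(\cdot+\sigma_a/2)$, and $T_m\in\frac{\sigma_a}2\N$. So
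$B_{x_m}$ is $B_a$ or $B_a(\cdot+\tau_a/2)$. Comparing (\ref{window}) with
(\ref{jump}) and using (\ref{mono}), we obtain
\[
(k_a-1)\tau_a<T_m<(k_a+\tfrac12)\tau_a .
\]
If $a\le p$, then $T_m\in\tau_a\N$, and so $T_m=k_a\tau_a$. If $a>p$, then
$T_m\in\frac{\tau_a}2\N$, and so $T_m$ is $(k_a-\frac12)\tau_a$ or $k_a\tau_a$. The
$n$ distinct numbers $T_{R-n+1},\dots,T_R$ thus lie in a set of at most $p+2q$
elements. Hence ${}^\#\Jb=p+2q\ge n$.\hb

\end{document}
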